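\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\vb}{v_\star}
\newcommand{\la}{\lambda}

\begin{document}

\title[Exact asymptotics for viscoelastic particles]{Boltzmann model for viscoelastic particles: exact rate of convergence and universal asymptotics for all finite-energy data}
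\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behavior of freely cooling hard spheres whose restitution coefficient satisfies $1-e(r)\sim ar^\gamma$ at small impact velocities. For every initial probability measure with finite nonzero temperature, the total variation distance to the Maxwellian of the same temperature is asymptotic to $c\,\tau^{-\gamma/(1+\gamma)}$, where $c>0$ does not depend on the datum. Alonso and Lods had obtained an upper bound with almost half this exponent, for smooth data and smooth $e$. We identify the leading correction to the Maxwellian and the constant in Haff's law, and for true viscoelastic spheres we justify an expansion to all orders. Finally, any two solutions agree, after a shift in time, up to a stretched exponential error.
\end{abstract}

\maketitle

\section{Introduction}

A spatially homogeneous gas of inelastic hard spheres that receives no energy from outside is described by the Cauchy problem
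\begin{equation}\label{BE}
\partial_\tau f=\Q_e(f,f),\qquad f(0)=f_0 .
\end{equation}
Here $f(\tau)$ is the distribution of velocities in $\R^3$ at time $\tau$. Collisions dissipate energy, so $f(\tau)$ concentrates at the origin. For viscoelastic particles, Alonso and Lods \cite{AL14} proved that smooth solutions become Maxwellian while they concentrate. This paper finds the exact rate at which this happens, for all data of finite energy. We first describe the model.

\subsection{Collision mechanism}
Let two particles with velocities $v,\vb$ collide in the direction $n\in\Sp$. Put $u=v-\vb$ and orient $n$ so that $\rho=u\cdot n\ge0$. The outgoing velocities are
\[
v'=v-\eta_e(\rho)\,n,\qquad \vb'=\vb+\eta_e(\rho)\,n,\qquad \eta_e(\rho)=\frac{1+e(\rho)}2\,\rho ,
\]
where $e$ is the coefficient of normal restitution. We use the classes of \cite{AL14}.

\begin{defi}
The class $\mathcal R_0$ consists of the absolutely continuous, non-increasing functions $e:[0,\infty)\to(0,1]$ such that $e\not\equiv1$ and $r\,e(r)$ is strictly increasing. For $\gamma>0$, the class $\mathcal R_\gamma$ consists of those $e\in\mathcal R_0$ for which $(1-e(r))/r^\gamma$ has a limit $a\in(0,\infty)$ as $r\to0$.
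\end{defi}

The main example is the viscoelastic law $e(r)+ar^{1/5}e(r)^{3/5}=1$ of \cite{BP04}, which belongs to $\mathcal R_{1/5}$. It is analytic in $r^{1/5}$ near $0$. Hence, with $\gamma=1/5$, it satisfies
\begin{equation}\label{EN}
1-e(r)=\sum_{j=1}^N a_jr^{j\gamma}+o(r^{N\gamma})\quad\text{as }r\to0,\qquad a_1=a,
\end{equation}
for every $N$. Every $e\in\mathcal R_\gamma$ satisfies \eqref{EN} with $N=1$.

\subsection{Weak form of the Boltzmann operator}
Let $\X_k$ be the space of signed measures on $\R^3$ with finite norm
\[
\|h\|_k=\int\langle v\rangle^k\dd|h|,\qquad \langle v\rangle=(1+|v|^2)^{1/2}.
\]
On functions this is the weighted $L^1$ norm. The hard-spheres collision operator is $\Q_e(f,g)=\Q_e^+(f,g)-\nu_g\,f$, where $\nu_g(v)=\int|v-\vb|\dd g(\vb)$ and
\begin{equation}\label{gain}
\int\psi\dd\Q^+_e(f,g)=\frac1\pi\iint\int_{\Sp}(u\cdot n)_+\,\psi(v')\dd n\dd f(v)\dd g(\vb).
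\end{equation}
In the $\sigma$-representation this is the kernel $|u|/4\pi$. The elastic operator, for which $e\equiv1$, is denoted by $\Q_1$.

\begin{defi}\label{def:sol}
An \emph{admissible datum} is a probability measure $f_0\ne\delta_0$ with zero mean and finite energy. A \emph{solution} with such a datum is a family $(f(\tau))_{\tau\ge0}$ of probability measures with zero mean and bounded energy, whose third moment is locally bounded on $(0,\infty)$, and which satisfies the time-integrated form of \eqref{BE} against bounded continuous functions.
\end{defi}

If $f_0$ is a function with finite third moment, then \cite[Theorem 1.2]{MMR} provides a solution with values in $L^1$ and non-increasing energy. This is the solution studied in \cite{AL14}. By Proposition \ref{prop:basic}, every admissible datum has a solution. Our results apply to all solutions, so uniqueness plays no role.

\subsection{Main results}
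\subsubsection{Rescaled variables and cooling}
Let $\D_\la h$ be the image of the measure $h$ under $v\mapsto v/\la$. For a density, $\D_\la h(v)=\la^3h(\la v)$. The thermal speed, the rescaled time and the rescaled solution are
\[
\la(\tau)=\Big(\frac13\int|v|^2\dd f(\tau)\Big)^{1/2},\qquad t=\int_0^\tau\la(\tau')\dd\tau',\qquad g(t)=\D_{\la(\tau)}f(\tau).
\]
Up to constant factors these are the variables of \cite{AL14}, and $t$ counts collisions per particle. We write $\la(t)$ when $\la$ is regarded as a function of $t$.

Haff's law $\la(\tau)\asymp\tau^{-1/(1+\gamma)}$ was proved for data in $L^p$, $p>1$, in \cite{MM06} for constant $e$ (where $\gamma=0$) and in \cite{AL10} for variable $e$. It was extended in \cite{AL13} to data of finite entropy when $\gamma>0$, and to data of finite energy when the inelasticity is small. The difficulty is to bound the moments of $g$. Our first result does so without any of these restrictions.

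\begin{theo}\label{theo:mom}
Let $e\in\mathcal R_0$. For every solution, $t\to\infty$ as $\tau\to\infty$, and
\[
\|g(t)\|_k\le C_k\qquad\text{for all }t\ge1,\ k\ge0,
\]
where $C_k$ depends only on $k$.
\end{theo}

\subsubsection{The Maxwellian state and its corrections}
Let $\M(v)=(2\pi)^{-3/2}\ex^{-|v|^2/2}$. The main theorem of Alonso and Lods \cite[Theorem 1.4]{AL14} states that
\begin{equation}\label{ALrate}
\|g(t)-\M\|_0\le C_\varepsilon\,t^{-\frac1{2(1+\varepsilon)}}\qquad(t\ge1).
\end{equation}
It assumes that $e\in\mathcal R_\gamma$ is $C^\infty$ on $(0,\infty)$ with bounds on all derivatives, and that $f_0$ lies in a Sobolev space of high order with all polynomial weights. We know of no later improvement of \eqref{ALrate}. In \cite[Section 6]{AL14} the authors ask how far the regularity of $f_0$ can be lowered, expecting the rate to deteriorate. They also ask whether the rate becomes exponential for weak inelasticity. In the physics literature, Brilliantov and P\"oschel \cite{BP00} used a truncated Sonine expansion to predict a deviation from the Maxwellian of order $\la^{1/5}$ for the viscoelastic law.

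To state the answer we need the linearized elastic operator and the projection onto its kernel,
\begin{gather*}
\LL h=\Q_1(h,\M)+\Q_1(\M,h),\\
\PP h=\M\Big(\int\dd h+v\cdot\!\int w\dd h(w)+\frac{|v|^2-3}6\int(|w|^2-3)\dd h(w)\Big).
\end{gather*}
Let $\mu_*>0$ be the spectral gap of $\LL$ in $L^2(\M^{-1})$. Set
\begin{gather}
\kappa_\gamma=\frac{2^{2+\gamma}\,\Gamma(2+\gamma/2)}{3\sqrt\pi},\notag\\
q_\gamma=\nabla\cdot\Big(\M(v)\Big[\frac1{4+\gamma}\int|u|^{1+\gamma}u\,\M(v-u)\dd u-\kappa_\gamma v\Big]\Big).\label{qgamma}
\end{gather}
We shall see that there is a unique Schwartz function $\Phi_\gamma$ such that
\[
\LL\Phi_\gamma=-q_\gamma,\qquad\PP\Phi_\gamma=0 .
\]

\begin{theo}\label{theo:main}
Let $e\in\mathcal R_\gamma$ with $\gamma>0$, and let $k\ge0$. Every solution has the following properties.
\begin{enumerate}[(i)]
\item For $0<\mu<\mu_*$ there is a constant $C$, depending only on $e$, $k$ and $\mu$, such that
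\[
\|g(t)-\M\|_k\le C\big(\ex^{-\mu t}+\la(t)^\gamma\big)\qquad\text{for all }t\ge1 .
\]
\item As $t\to\infty$, one has $a\la(t)^\gamma\sim(\gamma\kappa_\gamma t)^{-1}$ and
\[
t\,\big(g(t)-\M\big)\longrightarrow\frac{\Phi_\gamma}{\gamma\kappa_\gamma}\ne0\qquad\text{in }\X_k .
\]
\item If \eqref{EN} holds, there are Schwartz functions $\phi_1=a\Phi_\gamma,\phi_2,\dots,\phi_N$, depending only on $\gamma$ and $a_1,\dots,a_N$, such that
\[
\Big\|g(t)-\M-\sum_{j=1}^N\la(t)^{j\gamma}\phi_j\Big\|_k=o(t^{-N})\qquad\text{as }t\to\infty.
\]
\end{enumerate}
\end{theo}

Thus the rate is exactly $1/t$ for every solution. Roughness of the datum does not slow the convergence, and no smallness condition on the inelasticity makes it exponential.

\subsubsection{The results in the original variables}
Put
\[
\omega=\big((1+\gamma)\,a\,\kappa_\gamma\big)^{-\frac1{1+\gamma}},\qquad \M_\la(v)=\la^{-3}\M(v/\la).
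\]

\begin{theo}\label{theo:orig}
Let $e\in\mathcal R_\gamma$ with $\gamma>0$. For every solution,
\[
\lim_{\tau\to\infty}\tau^{\frac1{1+\gamma}}\la(\tau)=\omega,\qquad
\lim_{\tau\to\infty}\tau^{\frac\gamma{1+\gamma}}\|f(\tau)-\M_{\la(\tau)}\|_0=a\,\omega^\gamma\|\Phi_\gamma\|_{L^1}>0 .
\]
\end{theo}

For the viscoelastic law the rate is $\tau^{-1/6}$, whereas \eqref{ALrate} gives $\tau^{-1/(12(1+\varepsilon))}$.\footnote{We use the numbering of the arXiv version of \cite{AL14}. The display in its Theorem 1.8 has twice the exponent that follows from \eqref{ALrate}. That theorem is deduced from \eqref{ALrate} by a change of variables, and the remark after it records the value quoted here.}
Solutions approach one another much faster than they approach the Maxwellian.

\begin{theo}\label{theo:merge}
Let $e\in\mathcal R_\gamma$ with $\gamma>0$, and let $f,\tilde f$ be any two solutions. There is $\tau_*\in\R$ such that, for every $\mu<\mu_*$,
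\begin{equation}\label{merge}
\|f(\tau)-\tilde f(\tau+\tau_*)\|_0=O\Big(\exp\big(-\mu\,\tfrac{1+\gamma}\gamma\,\omega\,\tau^{\frac\gamma{1+\gamma}}\big)\Big)\qquad\text{as }\tau\to\infty .
\end{equation}
The power $\gamma/(1+\gamma)$ cannot be increased.
\end{theo}

So, up to time shifts, a single trajectory attracts all the others. This is the counterpart of the homogeneous cooling state, which is known to be attracting when $e$ is constant and close to $1$ \cite{MM09}.

\subsection{Notations}
We write $\X_\infty=\bigcap_k\X_k$. Convergence, differentiability and Landau symbols in $\X_\infty$ are meant in each $\X_k$. Weak convergence $\rightharpoonup$ is tested on bounded continuous functions. We set $m_k=\int|v|^k\dd f$, $\nu=\nu_\M$ and $e_\la(r)=e(\la r)$, and
\[
\LL_\la h=\Q_{e_\la}(h,\M)+\Q_{e_\la}(\M,h).
\]
The letters $c,C$ denote positive constants that may change from line to line.

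\subsection{Method of proof and plan of the paper}
The proof of \eqref{ALrate} uses entropy production, which requires smoothness and pointwise lower bounds. Our argument needs neither. It has three parts.

First, a Povzner inequality with a precise constant shows that $m_3$ is dissipated at least as fast as $m_2^{3/2}$ whenever their ratio is large. This gives Theorem \ref{theo:mom}.

Second, weak limits of $g$ generate eternal solutions of the elastic equation, and these are Maxwellian by a theorem of Lu and Mouhot \cite{LM}. Two uses of Duhamel's formula turn weak convergence into convergence in total variation. The smoothing effect of iterated collisions is known in the elastic case \cite{Ab,LM}. Here we obtain it from one-dimensional projections, by the Fourier argument of Kaufman \cite{Ka}, and this requires no smoothness of $e$.

Third, near $\M$ we compare a solution with a reference curve \emph{at equal temperatures} rather than at equal times. The difference then contracts. Taking a truncated Chapman--Enskog expansion as the reference gives Theorem \ref{theo:main}, and taking another solution gives Theorem \ref{theo:merge}. Perturbation of the linearized elastic operator was developed for constant $e$ in \cite{MM09} and suggested for the present model in \cite[Section 6.2]{AL14}. A related expansion for homoenergetic flows appears in \cite{Ke}.

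Section \ref{sec:prelim} collects elementary properties of the model. Section \ref{sec:cond} proves Theorems \ref{theo:main}--\ref{theo:merge} under two assumptions, which are verified in Sections \ref{sec:mom} and \ref{sec:tv}. Section \ref{sec:comments} contains some comments. The Appendix, which does not use Sections \ref{sec:cond}--\ref{sec:tv}, proves the required facts on collision operators.

\section{Preliminaries: elementary properties of the model}\label{sec:prelim}

Both $\langle v'\rangle$ and $|u|$ are at most $\langle v\rangle\langle\vb\rangle$. This and the Cauchy--Schwarz inequality give, for every $e$,
\begin{equation}\label{bil}
\|\Q_e^+(f,g)\|_k+\|\nu_gf\|_k\le2\|f\|_{k+1}\|g\|_{k+1},\qquad \|h\|_k^2\le\|h\|_0\|h\|_{2k}.
\end{equation}
Exchanging the two particles, we find
\[
\int\psi\dd\big(\Q_e(f,g)+\Q_e(g,f)\big)=\iint\A_e[\psi]\dd f(v)\dd g(\vb),
\]
where
\[
\A_e[\psi](v,\vb)=\frac1\pi\int_{\Sp}(u\cdot n)_+\big(\psi(v')+\psi(\vb')-\psi(v)-\psi(\vb)\big)\dd n .
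\]
The image of $\pi^{-1}(u\cdot n)_+\dd n$ under $z=(u\cdot n)^2/|u|^2$ is $|u|\dd z$ on $[0,1]$. A collision lowers $|v|^2+|\vb|^2$ by $\frac12(1-e(\rho)^2)\rho^2$. Hence $\A_e[|\cdot|^2]=-\Psi_e(|u|)$, with
\[
\Psi_e(r)=\frac{r^3}2\int_0^1\big(1-e(r\sqrt z)^2\big)z\dd z=\frac1r\int_0^r\big(1-e(y)^2\big)y^3\dd y .
\]
These formulas show that
\begin{equation}\label{Psi}
\Psi_e(r)/r^2\ \text{is non-decreasing},\qquad 0\le\Psi_e'(r)\le r^2 .
\end{equation}

\subsection{A Povzner inequality}
The coefficient $3/2$ in the next lemma is what Section \ref{sec:mom} needs.

\begin{lemma}\label{lem:povzner}
Let $k\ge3$ and $\Theta_k(r)=\frac32r^{k-2}\Psi_e(r)+\frac1{30}r^{k+1}$. There is $C_k$, depending only on $k$, such that
\[
\A_e[|\cdot|^k]\le-\Theta_k(|v|)-\Theta_k(|\vb|)+C_k\big(|v|^k|\vb|+|v||\vb|^k\big).
\]
\end{lemma}

\begin{proof}
By symmetry assume $|\vb|\le|v|$. With $\beta=\frac12(1+e(|u|\sqrt z))\in[\frac12,1]$ we have $|v'-\vb|^2=x|u|^2$ and $|\vb'-\vb|^2=y|u|^2$, where
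\[
x=1-\beta(2-\beta)z,\qquad y=\beta^2z .
\]
Subtracting $\vb$ from any of the four velocities changes the $k$-th power of its length by $O(|v|^{k-1}|\vb|)$. Therefore
\begin{equation}\label{shift}
\A_e[|\cdot|^k]=-|u|^{k+1}\int_0^1\big(1-x^{k/2}-y^{k/2}\big)\dd z+O(|v|^k|\vb|).
\end{equation}
For a \emph{fixed} $\beta\in[\frac12,1]$ consider
\[
W(z)=1-x^{3/2}-y^{3/2}-\tfrac32(1-x-y).
\]
Then $W(0)=0$ and $W(1)=1-(1-\beta)^3-\beta^3-3\beta(1-\beta)=0$. On $(0,1)$ we have $W''\le-\frac34\beta^2(2-\beta)^2\le-\frac{27}{64}<-\frac25$. Hence $W(z)\ge\frac15z(1-z)$.

This holds for every pair $(\beta,z)$, so it applies when $\beta$ depends on $z$. Since $x,y\in[0,1]$ and $1-x-y=\frac12(1-e^2)z$, the first term in \eqref{shift} is at most $-\Theta_k(|u|)$. Finally, $0\le\Theta_k'(r)\le C_kr^k$ by \eqref{Psi}. So both $|\Theta_k(|u|)-\Theta_k(|v|)|$ and $\Theta_k(|\vb|)$ are $O(|v|^k|\vb|)$.
\end{proof}

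\subsection{Measure solutions}
The following facts are obtained by standard methods (compare \cite{MW,MMR}).

\begin{propo}\label{prop:basic}
Let $e\in\mathcal R_0$. Every admissible datum has a solution. Every solution is Lipschitz in $\X_0$, belongs to $C^1((0,\infty);\X_\infty)$ and has $\la>0$. For $k\ge3$ and $\tau>0$,
\begin{equation}\label{mk}
m_k'\le-\int\Theta_k(|v|)\dd f+C_km_1m_k .
\end{equation}
Moreover, with $E(\sigma,\tau)=\exp(-\int_\sigma^\tau\nu_{f(\sigma')}\dd\sigma')$ and $0\le\tau_0\le\tau$,
\begin{equation}\label{duhamel}
f(\tau)=E(\tau_0,\tau)f(\tau_0)+\int_{\tau_0}^\tau E(\sigma,\tau)\,\Q_e^+(f,f)(\sigma)\dd\sigma .
\end{equation}
\end{propo}

\begin{proof}
By \eqref{bil}, a solution is Lipschitz in $\X_0$, and test functions of quadratic growth are allowed at positive times. Suppose that $m_k(\tau_0)<\infty$ for some $k\ge3$ and $\tau_0>0$. Let $\psi_R(x)=x^{k/2}$ on $[0,R]$, continued by its tangent line for $x>R$. For $y\le x$,
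\[
\psi_R(x+y)-\psi_R(x)-\psi_R(y)\le y\,\psi_R'(2x)\le C_k\frac yx\psi_R(x).
\]
As $\psi_R$ is increasing and superadditive,
\[
J_R=\frac1\pi\int(u\cdot n)_+\big(\psi_R(|v|^2+|\vb|^2)-\psi_R(|v'|^2)-\psi_R(|\vb'|^2)\big)\dd n\ge0 .
\]
It follows that
\[
\frac{\mathrm d}{\mathrm d\tau}\int\psi_R(|v|^2)\dd f+\frac12\iint J_R\dd f\dd f\le C_km_1\int\psi_R(|v|^2)\dd f .
\]
By Gronwall's and Fatou's lemmas, $m_k$ is locally bounded on $[\tau_0,\infty)$ and $\iint J_\infty\dd f\dd f$ is locally integrable there. Since $J_\infty\ge-\A_e[|\cdot|^k]$, Lemma \ref{lem:povzner} shows that $m_{k+1}$ is finite at almost every $\tau>\tau_0$. By induction, all moments are locally bounded on $(0,\infty)$.

The $C^1$ regularity now follows from \eqref{bil}, and \eqref{mk} from Lemma \ref{lem:povzner}. Formula \eqref{duhamel} is the variation of constants formula. It shows that $f_0$ is absolutely continuous with respect to $f(\tau)$, so $f(\tau)\ne\delta_0$ and $\la>0$.

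For existence, approximate $f_0$ weakly by smooth compactly supported probability densities with zero mean and bounded energies, and take the solutions given by \cite[Theorem 1.2]{MMR}. They have bounded energies and are uniformly Lipschitz in $\X_0$. By \eqref{mk} they satisfy $m_3'\le-\frac1{30}m_3^{4/3}+Cm_3$, so $m_3\le C(1+\tau^{-3})$. A subsequence therefore converges weakly at every time. The inner integral in \eqref{gain} is continuous in $(v,\vb)$ and grows at most linearly, so the limit is a solution.
\end{proof}

\subsection{Scaling and cooling rate}
A change of variables gives
\begin{equation}\label{scal}
\D_\la\Q_e(f,f)=\la\,\Q_{e_\la}(\D_\la f,\D_\la f).
\end{equation}
For a signed measure $g$ define
\[
\Xi_\la(g)=-\frac16\int|v|^2\dd\Q_{e_\la}(g,g)=\frac1{12}\iint\Psi_{e_\la}(|u|)\dd g\dd g .
\]
The energy balance of a solution then reads
\begin{equation}\label{cool}
\frac{\mathrm d\la}{\mathrm d\tau}=-\la^2\xi,\qquad\frac{\mathrm d\la}{\mathrm dt}=-\la\xi,\qquad \xi=\Xi_{\la}(g).
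\end{equation}
For the rescaled solution, $\iint|u|^2\dd g\dd g=6$, and the set $\{|u|<1\}$ contributes at most $1$ to this integral. So \eqref{Psi} gives
\begin{equation}\label{xilow}
\xi\ge\tfrac5{12}\Psi_{e_\la}(1).
\end{equation}

Now let $e\in\mathcal R_\gamma$ with $\gamma>0$. The right side of \eqref{xilow} is positive and non-decreasing in $\la$. Hence $\la$ decreases strictly, and it tends to $0$ if $t\to\infty$. Moreover, $\la^{-\gamma}\Psi_{e_\la}(r)$ is bounded by $Cr^{3+\gamma}$ and tends to $\frac{2a}{4+\gamma}r^{3+\gamma}$ as $\la\to0$. The Gaussian moments are
\begin{equation}\label{gauss}
I_p:=\iint|u|^p\M(v)\M(\vb)\dd v\dd\vb=\frac{2^{p+1}}{\sqrt\pi}\Gamma\Big(\frac{3+p}2\Big),\qquad I_{3+\gamma}=6(4+\gamma)\kappa_\gamma .
\end{equation}
Consequently
\begin{equation}\label{Xi}
\Xi_\la(\M)\sim a\kappa_\gamma\la^\gamma\quad(\la\to0),\qquad
|\Xi_\la(g)-\Xi_\la(\tilde g)|\le C\la^\gamma\|g+\tilde g\|_{3+\gamma}\|g-\tilde g\|_{3+\gamma}.
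\end{equation}

\section{Long time behavior: conditional proof of the main theorems}\label{sec:cond}

In this section $e\in\mathcal R_\gamma$ with $\gamma>0$, and we assume the following.

\begin{hyp}\label{hyp}
\begin{enumerate}[(a)]
\item The conclusion of Theorem \ref{theo:mom} holds.
\item For all $k\ge0$ and $\delta>0$ there are $t_*\ge1$ and $\la_*>0$ such that every solution satisfies $\|g(t)-\M\|_k\le\delta$ whenever $t\ge t_*$ and $\la(t)\le\la_*$.
\end{enumerate}
\end{hyp}

Part (a) and the inequality in \eqref{Xi} with $\tilde g=0$ give
\begin{equation}\label{xiup}
0<\xi\le C\la^\gamma\qquad\text{for }t\ge1,
\end{equation}
with $C$ depending only on $e$.

\subsection{Comparison at equal temperatures}

\begin{defi}
Let $\tilde f:[\tau_0,\infty)\to\X_\infty$ be a $C^1$ curve of signed measures with unit mass, zero mean and energy $3\tilde\la^2$, where $\tilde\la(\tau)$ decreases strictly to $0$. Its \emph{profile} $G$ and its \emph{defect} $R$ are the functions of the thermal speed defined by
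\[
G(\tilde\la)=\D_{\tilde\la}\tilde f,\qquad R(\tilde\la)=\tilde\la^{-1}\D_{\tilde\la}\big(\Q_e(\tilde f,\tilde f)-\partial_\tau\tilde f\big).
\]
We call $\tilde f$ a \emph{reference curve} if $\PP R=0$, and $G(\la)\to\M$ and $R(\la)\to0$ in $\X_\infty$ as $\la\to0$.
\end{defi}

Since the defect carries no energy, $\mathrm d\tilde\la/\mathrm d\tau=-\tilde\la^2\,\Xi_{\tilde\la}(G(\tilde\la))$. By Assumption \ref{hyp}, every solution, restricted to $\tau\ge1$, is a reference curve with $R=0$.

\begin{propo}\label{prop:track}
Let $\tilde f$ be a reference curve, let $0<\mu<\mu_*$, and let $k$ be large enough in terms of $\mu$ and $\gamma$. There are $S,t_*\ge1$ and $\la_*,C>0$ with the following property. For every solution, the quantities
\[
X(t)=\|g(t)-G(\la(t))\|_k,\qquad \varrho(\la)=\sup_{\la'\le\la}\|R(\la')\|_{k+1}
\]
satisfy
\begin{equation}\label{step}
X(t+S)\le\ex^{-\mu S}X(t)+C\varrho(\la(t))\qquad\text{whenever }t\ge t_*,\ \la(t)\le\la_* .
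\end{equation}
\end{propo}

\begin{proof}
Fix $\mu'\in(\mu,\mu_*)$, and take $k\ge3+\gamma$ so large that Lemma \ref{lem:lin} holds with rate $\mu'$. The number $S\ge1$ is chosen at the end. Constants $C$ do not depend on $S$, while constants $C_S$ may. The symbol $o(1)$ refers to $t_*\to\infty$ and $\la_*\to0$ with $S$ fixed. It is uniform in the solution, in $t$, and in $s\in[0,2S]$.

\emph{First step (frozen scale).} Write $\la=\la(t)$, $\varrho=\varrho(\la)$ and $Z=X(t)+\varrho$. Let $\tau$ and $\tilde\tau$ be the times at which $f$ and $\tilde f$ have thermal speed $\la$. Set
\[
F(s)=\D_\la f(\tau+s/\la),\qquad\tilde F(s)=\D_\la\tilde f(\tilde\tau+s/\la),
\]
and let $\ell(s),\tilde\ell(s)$ be their thermal speeds, so that $\ell(0)=\tilde\ell(0)=1$. We have $\ell'=-\ell^2\xi$. By \eqref{Xi} and Assumption \ref{hyp}(b), $\xi=(a\kappa_\gamma+o(1))(\la\ell)^\gamma$. The same holds for $\tilde\ell$, because $G\to\M$. Thus $\ell,\tilde\ell=1+o(1)$, and
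\begin{equation}\label{ell}
\ell',\ \tilde\ell'=-(a\kappa_\gamma+o(1))\la^\gamma,\qquad F,\ \tilde F=\M+o(1)\ \text{ in }\X_\infty .
\end{equation}
By \eqref{scal}, $\partial_sF=\Q_{e_\la}(F,F)$ and $\partial_s\tilde F=\Q_{e_\la}(\tilde F,\tilde F)-r$. Here $r=\tilde\ell\,\D_{1/\tilde\ell}R(\la\tilde\ell)$ satisfies $\PP r=0$ and $\|r\|_{k+1}\le\varrho$. The difference $h=F-\tilde F$ has $\|h(0)\|_k=X(t)$ and $\PP h(0)=0$, and it solves
\[
\partial_sh=\LL_\la h+\mathcal Nh+r,\qquad \mathcal Nh=\Q_{e_\la}(h,F-\M)+\Q_{e_\la}(\tilde F-\M,h).
\]
By \eqref{bil} and \eqref{ell}, $\|\mathcal Nh\|_l\le o(1)\|h\|_{l+1}$ for $l=k,k+1$.

\emph{Second step (gain of weights).} We use the sign argument of \cite{DB}. By continuity in $s$, all the measures $h(s)$ and $\partial_sh(s)$ have densities with respect to one finite measure. We may therefore differentiate $N_l=\int(1+|v|^l)\dd|h|$ as in $L^1$. Keep the sign of the term $-\nu h$ and bound the other terms of $\LL_\la h$ in absolute value. By Lemma \ref{lem:povzner}, the contribution of $\LL_\la h$ to $N_l'$ is at most
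\[
\iint\big(\A_{e_\la}[|\cdot|^l]+2|u|(1+|\vb|^l)\big)\dd|h|(v)\,\M(\vb)\dd\vb\le-\tfrac1{30}N_{l+1}+CN_l .
\]
After absorbing $\mathcal Nh$ we obtain
\[
N_l'+\tfrac1{60}N_{l+1}\le C(N_l+\varrho),\qquad l=k,\ k+1 .
\]
The case $l=k$ gives $\int_0^1N_{k+1}\dd s\le CZ$, so $N_{k+1}\le CZ$ at some time in $[0,1]$. We use the case $l=k+1$ from that time on. Altogether,
\begin{equation}\label{apriori}
\|h(1)\|_k\le CZ,\qquad\sup_{[0,2S]}\|h\|_k+\int_1^{2S}\|h\|_{k+2}\dd s\le C_SZ .
\end{equation}

\emph{Third step (contraction).} The mass and momentum of $h$ vanish. The derivative of its energy is $-6(\Xi_\la(F)-\Xi_\la(\tilde F))$. Hence \eqref{Xi} and \eqref{apriori} give
\begin{equation}\label{energy}
\|\PP h(s)\|_k+|\ell(s)-\tilde\ell(s)|\le C_S\la^\gamma Z .
\end{equation}
By Lemma \ref{lem:cont}, $\|\partial_sh-\LL h\|_k\le o(1)\|h\|_{k+2}+\varrho$. We apply Lemma \ref{lem:lin} from time $1$ and use \eqref{apriori} and \eqref{energy}. This gives
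\begin{equation}\label{contr}
\|h(s)\|_k\le\big(C\ex^{-\mu's}+o(1)\big)Z+C\varrho,\qquad1\le s\le2S .
\end{equation}

\emph{Fourth step (matching the temperatures).} The rescaled time $t+S$ corresponds to the time $s_1$ with $\int_0^{s_1}\ell\dd s=S$, so $S\le s_1\le S+o(1)$. By \eqref{ell} there is $s_2=S+o(1)$ such that $\tilde\ell(s_2)=\ell(s_1)$. By \eqref{ell} and \eqref{energy},
\[
c\la^\gamma|s_2-s_1|\le|\tilde\ell(s_2)-\tilde\ell(s_1)|=|\ell(s_1)-\tilde\ell(s_1)|\le C_S\la^\gamma Z .
\]
Also $\|\partial_s\tilde F\|_k=o(1)$, since $\tilde F=\M+o(1)$, $r=o(1)$ and $\Q_{e_\la}(\M,\M)=\frac12\LL_\la\M=o(1)$. Therefore $\|\tilde F(s_2)-\tilde F(s_1)\|_k\le o(1)Z$. Now
\[
g(t+S)-G(\la(t+S))=\D_{\ell(s_1)}\big(F(s_1)-\tilde F(s_2)\big),
\]
and $\D_{\ell(s_1)}$ has norm at most $\ell(s_1)^{-k}\le2$ on $\X_k$. Together with \eqref{contr} this gives
\[
X(t+S)\le\big(C_0\ex^{-\mu'S}+o(1)\big)\big(X(t)+\varrho\big)+C\varrho ,
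\]
where $C_0$ does not depend on $S$. Choose first $S$ so that $C_0\ex^{-\mu'S}\le\frac12\ex^{-\mu S}$. Then choose $t_*$ and $\la_*$ so that the term $o(1)$ is at most $\frac12\ex^{-\mu S}$.
\end{proof}

\subsection{Approximate solutions}

\begin{lemma}\label{lem:CE}
There is a reference curve with profile $\M$ and defect $O(\la^\gamma)$. If \eqref{EN} holds, there are Schwartz functions $\phi_1=a\Phi_\gamma,\dots,\phi_N$ such that $\M+\sum_{j=1}^N\la^{j\gamma}\phi_j$ is the profile of a reference curve with defect $o(\la^{N\gamma})$. Moreover $\Phi_\gamma\ne0$.
\end{lemma}

\begin{proof}
Let $G(\la)=\M+\sum_{j=1}^N\la^{j\gamma}\phi_j$, where for the moment the $\phi_j$ are arbitrary Schwartz functions with $\PP\phi_j=0$. By \eqref{Xi}, $\Xi_\la(G(\la))\sim a\kappa_\gamma\la^\gamma$. For a small initial value, the solution of $\tilde\la'=-\tilde\la^2\,\Xi_{\tilde\la}(G(\tilde\la))$ therefore exists for all later times and decreases to $0$. By \eqref{scal}, the curve $\tilde f=\D_{1/\tilde\la}G(\tilde\la)$ has the defect
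\begin{equation}\label{defect}
R(\la)=\Q_{e_\la}(G,G)-\Xi_\la(G)\big(\nabla\cdot(vG)-\la\partial_\la G\big).
\end{equation}
Since $\int|v|^2\nabla\cdot(vG)\dd v=-6$, we have $\PP R=0$. Lemma \ref{lem:exp} gives $R=O(\la^\gamma)$. So $\tilde f$ is a reference curve, and the choice $\phi_j=0$ proves the first claim.

By Lemma \ref{lem:exp}, the defect \eqref{defect} has an expansion in powers of $\la^\gamma$, up to $o(\la^{N\gamma})$, with Schwartz coefficients. The expansions of $R$ and of $\Xi_\la(G)$ have no constant term. Because $\Q_1$ conserves energy, the coefficient of $\la^{j\gamma}$ in $\Xi_\la(G)$ involves only $\phi_1,\dots,\phi_{j-1}$. Hence the coefficient of $\la^{j\gamma}$ in $R$ has the form $\LL\phi_j+p_j$, where $p_j$ is a Schwartz function determined by $\phi_1,\dots,\phi_{j-1}$. From $\PP R=0$ and $\PP\LL=0$ we get $\PP p_j=0$. We can thus solve $\LL\phi_j=-p_j$, $\PP\phi_j=0$ successively by Lemma \ref{lem:solve}. By \eqref{Q1} and \eqref{Xi}, $p_1=aq_\gamma$. So $\Phi_\gamma$ is well defined and $\phi_1=a\Phi_\gamma$.

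It remains to see that $q_\gamma\ne0$. Under $\M\otimes\M$, the vector $V=(v+\vb)/2$ is independent of $u$ and Gaussian with covariance $\frac12\mathrm{Id}$. Since $v=V+u/2$, the average of $|v|^2\,u\cdot v$ over $V$ is $\frac54|u|^2+\frac18|u|^4$. By \eqref{gauss}, $I_{5+\gamma}=(12+2\gamma)I_{3+\gamma}$. An integration by parts in \eqref{qgamma} now gives
\[
\int|v|^4q_\gamma\dd v=-\frac4{4+\gamma}\Big(\frac54I_{3+\gamma}+\frac18I_{5+\gamma}\Big)+60\kappa_\gamma=-6(1+\gamma)\kappa_\gamma\ne0 .\qedhere
\]
\end{proof}

\subsection{Conclusion under Assumption \ref{hyp}}

\begin{proof}[Proof of Theorems \ref{theo:main} and \ref{theo:orig}]
The norms increase with $k$, so we may take $k$ large.

For (i), apply Proposition \ref{prop:track} to the reference curve with profile $\M$, for which $\varrho(\la)\le C\la^\gamma$. By \eqref{cool} and \eqref{xiup}, we can decrease $\la_*$ so that $\la(t)^\gamma\le\ex^{\mu S/2}\la(t+S)^\gamma$ whenever $t\ge1$ and $\la(t)\le\la_*$. Let $t_1$ be the first time at which both $t\ge t_*$ and $\la(t)\le\la_*$. Either $t_1=t_*$ or $\la(t_1)=\la_*$. In both cases, on $[1,t_1+S]$, the function $B(t)=\ex^{-\mu t}+\la(t)^\gamma$ has a positive lower bound that does not depend on the solution. By Assumption \ref{hyp}(a), $X\le AB$ on this interval for a constant $A$ that does not depend on the solution. If $X(t)\le AB(t)$ at some $t\ge t_1$, then \eqref{step} gives
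\[
X(t+S)\le A\ex^{-\mu(t+S)}+(A\ex^{-\mu S}+C)\,\ex^{\mu S/2}\la(t+S)^\gamma\le AB(t+S),
\]
provided $A$ was chosen large enough. Induction proves (i).

Next, $\la\to0$ and $g\to\M$, so $\xi\sim a\kappa_\gamma\la^\gamma$ by \eqref{Xi}. By \eqref{cool},
\[
\frac{\mathrm d}{\mathrm dt}\la^{-\gamma}\to\gamma a\kappa_\gamma,\qquad\frac{\mathrm d}{\mathrm d\tau}\la^{-1-\gamma}\to(1+\gamma)a\kappa_\gamma .
\]
Integrating, we obtain
\begin{equation}\label{clocks}
a\la^\gamma\sim\frac1{\gamma\kappa_\gamma t},\qquad\la\sim\omega\,\tau^{-\frac1{1+\gamma}},\qquad t\sim\frac{1+\gamma}\gamma\,\omega\,\tau^{\frac\gamma{1+\gamma}} .
\end{equation}

For (iii), use the second reference curve of Lemma \ref{lem:CE}. The function $U=X/\la^{N\gamma}$ is locally bounded, and $\la(t+S)/\la(t)\to1$. So \eqref{step} gives $U(t+S)\le\ex^{-\mu S/2}U(t)+o(1)$ as $t\to\infty$. Hence $U\to0$, which is (iii). The case $N=1$ and \eqref{clocks} give (ii). They also give Theorem \ref{theo:orig}, since dilations preserve $\|\cdot\|_0$.
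\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:merge}]
Take $\tilde f$ as the reference curve. Then $\varrho=0$, and \eqref{step} gives $X(t)=O(\ex^{-\mu t})$ for all $\mu<\mu_*$ and all $k$. Let $\tau(t)$ and $\tilde\tau(t)$ be the times at which $f$ and $\tilde f$ have thermal speed $\la(t)$. Put $\Delta=\tilde\tau-\tau$ and $\tilde\xi=\Xi_\la(G(\la))$. By \eqref{cool}, \eqref{Xi} and \eqref{clocks}, for large $t$,
\[
|\Delta'(t)|=\frac{|\xi-\tilde\xi|}{\la\,\tilde\xi}\le\frac{CX(t)}{\la(t)}\le Ct^{1/\gamma}X(t).
\]
So $\Delta$ has a limit $\tau_*$, and $\Delta(t)-\tau_*=O(\ex^{-\mu t})$ for every $\mu<\mu_*$. As $\tilde f$ is Lipschitz in $\X_0$,
\[
\|f(\tau)-\tilde f(\tau+\tau_*)\|_0\le X(t)+C|\Delta(t)-\tau_*| .
\]
Since $\mu<\mu_*$ is arbitrary, \eqref{merge} follows from \eqref{clocks}.

For the last claim, let $f_0$ have an atom at $0$ and let $\tilde f$ take values in $L^1$. By \eqref{duhamel}, for every $\tau'\ge0$,
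\begin{equation}\label{atom}
\|f(\tau)-\tilde f(\tau')\|_0\ge f_0(\{0\})\exp\Big(-\int_0^\tau m_1\Big)=\ex^{-(\nu(0)+o(1))t},
\end{equation}
because $m_1/\la=\int|v|\dd g\to\nu(0)$. We conclude by \eqref{clocks}.
\end{proof}

\section{Moments of the rescaled solution: proof of Theorem \ref{theo:mom}}\label{sec:mom}

Here $e\in\mathcal R_0$, and no constant depends on $e$ or on the solution. By \eqref{Psi}, $\Psi_e(|u|)\le\Psi_e(|v|)+4|v|^2|\vb|$ when $|\vb|\le|v|$. This and \eqref{mk} give
\begin{align*}
-m_2'&\le\int\Psi_e(|v|)\dd f+Cm_1m_2,\\
m_3'&\le-\frac32\int|v|\,\Psi_e(|v|)\dd f-\frac{m_4}{30}+Cm_1m_3 .
\end{align*}
The functions $r$ and $\Psi_e(r)/r^2$ are both non-decreasing. Chebyshev's association inequality for the probability measure $|v|^2f/m_2$ therefore yields
\[
\frac1{m_3}\int|v|\,\Psi_e(|v|)\dd f\ge\frac1{m_2}\int\Psi_e(|v|)\dd f .
\]
So the terms containing $\Psi_e$ make a non-positive contribution to $m_3'/m_3-\frac32m_2'/m_2$. Using $m_3^2\le m_2m_4$ and $m_1^2\le m_2$, we are left with
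\[
\frac{\mathrm d}{\mathrm d\tau}\log\frac{m_3}{m_2^{3/2}}\le-\frac1{30}\frac{m_3}{m_2}+Cm_2^{1/2}.
\]
Put $Y_k=m_k/\la^k=\int|v|^k\dd g$. Since $m_2=3\la^2$ and $\mathrm dt=\la\dd\tau$, the last inequality reads
\[
\frac{\mathrm dY_3}{\mathrm dt}\le Y_3\Big(C-\frac{Y_3}{90}\Big).
\]
Hence $Y_3\le C(1+1/t)$, whatever the behavior of $Y_3$ near $t=0$. By \eqref{Psi},
\[
\xi\le CY_3\le C(1+1/t).
\]
If $t$ stayed bounded as $\tau\to\infty$, then \eqref{cool} would keep $\la$ away from $0$, which contradicts $t=\int_0^\tau\la$. Thus $t\to\infty$.

As observed in \cite{AL13}, the third moment controls all the others. Indeed, for $k\ge3$ and $t\ge\frac12$, \eqref{mk}, \eqref{cool} and Jensen's inequality give
\[
\frac{\mathrm dY_k}{\mathrm dt}\le-\frac1{30}Y_{k+1}+(C_k+k\xi)Y_k\le-\frac1{30}Y_k^{1+1/k}+C_kY_k .
\]
The damping is superlinear, so $Y_k(t)\le C_k$ for $t\ge1$, independently of $Y_k(\frac12)$. This proves Theorem \ref{theo:mom}, and with it Assumption \ref{hyp}(a) and \eqref{xiup}. \qed

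\section{Convergence in total variation}\label{sec:tv}

We now verify Assumption \ref{hyp}(b) for $e\in\mathcal R_\gamma$, $\gamma>0$. Take any sequence of solutions $f_j$, and times $\tau_j$ at which their rescaled times $t_j$ tend to $\infty$ and their thermal speeds $\la_j$ tend to $0$. Set
\[
F_j(s)=\D_{\la_j}f_j(\tau_j+s/\la_j),\qquad h_j=F_j-\M,\qquad\Q^+_{(j)}=\Q^+_{e_{\la_j}} .
\]
By \eqref{scal}, $F_j$ solves the Boltzmann equation with coefficient $e_{\la_j}$. In view of \eqref{bil} and Theorem \ref{theo:mom}, it is enough to prove that $\|h_j(0)\|_0\to0$.

By \eqref{cool} and \eqref{xiup}, $0\le\frac{\mathrm d}{\mathrm dt}\la^{-\gamma}\le C$ for $t\ge1$. So the thermal speed of $f_j$ at the rescaled time $t_j+\sigma$ is $\la_j(1+o(1))$, locally uniformly in $\sigma\in\R$. It follows that on any given compact interval of $\R$, for large $j$, the curve $F_j$ is defined, its thermal speed tends to $1$, and
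\begin{equation}\label{unif}
\|F_j(s)\|_k\le C_k,\qquad
\nu_{F_j(s)}(v)\ge\frac{\big(\int|v-\vb|^2\dd F_j(s)\big)^2}{\int|v-\vb|^3\dd F_j(s)}\ge c .
\end{equation}
The lower bound uses H\"older's inequality and the vanishing of the mean. The constants $C_k$ and $c$ do not depend on the interval.

\subsection{Weak convergence}
We use the following result \cite[Theorem 1.5 and Corollary 1.9]{LM}.

\begin{theo}[Lu--Mouhot]\label{theo:LM}
Let $F\in C(\R;\X_2)\cap C^1(\R;\X_0)$ solve $\partial_sF=\Q_1(F,F)$. If each $F(s)$ is a probability measure with zero mean and energy $3$, then $F\equiv\M$.
\end{theo}

\begin{lemma}\label{lem:weak}
For every $s\in\R$, $F_j(s)\rightharpoonup\M$.
\end{lemma}

\begin{proof}
By \eqref{unif}, the $F_j$ are tight and uniformly Lipschitz in $\X_0$. Any subsequence thus has a further subsequence that converges weakly, together with all its moments, at every $s\in\R$. Since $e_{\la_j}\to1$ locally uniformly, the inner integral in \eqref{gain} converges locally uniformly to the elastic one, and it is $O(|u|)$. The limit therefore solves the elastic equation. It has bounded moments of all orders and is Lipschitz in $\X_0$, so it is $C^1$ in $\X_\infty$ by \eqref{bil}. Theorem \ref{theo:LM} shows that it equals $\M$.
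\end{proof}

\subsection{Strong convergence of projections}
For $n\in\Sp$ let $\Pi_nh$ be the image of $h$ under $v\mapsto v\cdot n$. Define
\[
[h]=\int_{\Sp}|\Pi_nh|(\R)\dd n\le4\pi\|h\|_0 .
\]

\begin{lemma}\label{lem:proj}
For every $s\in\R$, $[h_j(s)]\to0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Choose $s_0<s$ with $\ex^{-c(s-s_0)}\le\delta$, and write Duhamel's formula \eqref{duhamel} for $F_j$ on $[s_0,s]$. Let $A_j$ be the part of the integral term that comes from collisions with $u\cdot n\ge\delta$, and let $B_j=F_j(s)-A_j\ge0$. The collisions with $u\cdot n<\delta$ contribute a mass at most $2\delta$ to the gain term. By \eqref{unif}, $\|B_j\|_0\le C\delta$.

Fix $v$ and $\vb$. If $u\cdot n\ge\delta$, then $v-v'$ has direction $n$ and length at least $\delta/2$. Two such directions for which $v'$ lies in a given ball of radius $r$ are therefore at distance at most $8r/\delta$. The set of these directions has area at most $64\pi r^2/\delta^2$. Integrating in $v$, $\vb$ and time, we find
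\[
A_j\big(\{|v-x|\le r\}\big)\le C\delta^{-2}r^2\qquad\text{for all }x\in\R^3,\ r>0 .
\]
This bounds the Riesz energy of order $3/2$. By the Fourier formula for that energy \cite[Theorem 3.10]{Ma},
\begin{equation}\label{riesz}
\int|\widehat{A_j}(\zeta)|^2|\zeta|^{-3/2}\dd\zeta=C\iint|x-y|^{-3/2}\dd A_j(x)\dd A_j(y)\le C_\delta .
\end{equation}

Pass to a subsequence that realizes $\limsup_j[h_j(s)]$ and along which $A_j\rightharpoonup A$. By Lemma \ref{lem:weak}, $B_j\rightharpoonup\M-A$, so $\|\M-A\|_0\le C\delta$. The functions $\widehat{A_j}$ are uniformly bounded and converge pointwise to $\widehat A$, which also satisfies \eqref{riesz}. Use dominated convergence for $|\zeta|\le K$, and \eqref{riesz} for $|\zeta|>K$, and let $K\to\infty$. We obtain
\[
\int|\widehat{A_j}-\widehat A|^2\,|\zeta|^{-2}\dd\zeta\to0 .
\]
By polar coordinates and Plancherel's theorem on $\R$, this says that $\Pi_n(A_j-A)\to0$ in $L^2(\Sp\times\R)$. The mass of these projections outside $[-K,K]$ is at most $C/K^2$. Hence $[A_j-A]\to0$. It follows that $\limsup_j[h_j(s)]\le C\delta$, and $\delta$ is arbitrary.
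\end{proof}

\subsection{Conclusion of the proof}
Changing $n$ into $-n$ in \eqref{gain} gives
\begin{equation}\label{radon}
\int\psi\dd\Q_e^+(\delta_w,h)=\frac1\pi\int_{\Sp}\int_{y>w\cdot n}(y-w\cdot n)\,\psi\big(w+\eta_e(y-w\cdot n)\,n\big)\dd(\Pi_nh)(y)\dd n .
\end{equation}
Thus the gain operator sees its second argument only through the projections. By the Cauchy--Schwarz inequality, for every $e$,
\[
\|\Q_e^+(F,h)\|_0\le C\|F\|_1\,[h]^{1/2}\|h\|_2^{1/2}.
\]
Fix $s$. Lemma \ref{lem:proj} gives $\Q^+_{(j)}(F_j,h_j)\to0$ in $\X_0$. By Lemma \ref{lem:cont}, the maps $w\mapsto\Q_{(j)}^+(\delta_w,\M)$ converge locally uniformly to the continuous $L^1$-valued map $w\mapsto\Q_1^+(\delta_w,\M)$. Their norms equal $\nu(w)\le C\langle w\rangle$. By Lemma \ref{lem:weak} and \eqref{unif}, it follows that
\[
\Q_{(j)}^+(F_j,\M)\to\Q_1^+(\M,\M)=\nu\M\quad\text{and}\quad\nu_{F_j}\M\to\nu\M\quad\text{in }L^1 .
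\]
Therefore $r_j=\Q_{(j)}^+(F_j,F_j)-\nu_{F_j}\M$ tends to $0$ in $\X_0$ for each $s$, and it is bounded by \eqref{unif}. Since $\partial_sh_j+\nu_{F_j}h_j=r_j$, for every $S>0$ and large $j$ we have
\[
\|h_j(0)\|_0\le2\ex^{-cS}+\int_{-S}^0\|r_j(s)\|_0\dd s .
\]
Let $j\to\infty$ and then $S\to\infty$. This proves Assumption \ref{hyp}(b), and completes the proofs of Theorems \ref{theo:main}, \ref{theo:orig} and \ref{theo:merge}. \qed

\section{Comments and perspectives}\label{sec:comments}

\subsection{Weakly inelastic regime}
The limit in Theorem \ref{theo:main}(ii) does not depend on $a$. Weak inelasticity therefore changes neither the final rate nor its constant in the time $t$. What it produces is an exponential transient. For the viscoelastic law, lowering $a$ is equivalent by \eqref{scal} to lowering the initial temperature. Theorem \ref{theo:main}(i) then shows that $g$ relaxes exponentially until its distance to $\M$ is $O(a\la^\gamma)$.

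\subsection{Constant restitution coefficient}
Theorem \ref{theo:mom} also covers $e\equiv e_0\in(0,1)$. With \eqref{xilow} it bounds $\xi$ above and below for $t\ge1$. By \eqref{cool}, Haff's law $\la(\tau)^2\asymp\tau^{-2}$ thus holds at large times for every such $e_0$ and every admissible datum.

\subsection{What is not proved}
The constant in Theorem \ref{theo:main}(i) is uniform in the datum but not explicit, since Section \ref{sec:tv} and Lemma \ref{lem:cont} argue by compactness. By \eqref{atom}, estimate \eqref{merge} fails in general for $\mu>\nu(0)=\sqrt{8/\pi}$. We expect that it fails for every $\mu>\mu_*$, but we have not proved this. Finally, we have treated only the true hard-spheres kernel, which is also the kernel used to prove the lower bounds in \cite[Section 5]{AL14}.

\appendix
\section{Functional toolbox on the collision operator}

Throughout, $e\in\mathcal R_\gamma$ with $\gamma>0$. We allow the value $\la=0$, for which $e_\la\equiv1$.

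\subsection{The elastic limit}
Let $\mathfrak m$ be the standard Gaussian density on $\R$, and set
\[
\Lambda(v,w)=\frac1{\pi|v-w|}\,\mathfrak m\Big(\frac{v\cdot(v-w)}{|v-w|}\Big).
\]

\begin{lemma}\label{lem:cont}
If $\la_j\to0$ and $w_j\to w$, then $\Q^+_{e_{\la_j}}(\delta_{w_j},\M)$ and $\Q^+_{e_{\la_j}}(\M,\delta_{w_j})$ both converge to $\Lambda(\cdot,w)$ in $\X_\infty$. Consequently, for every $k\ge0$,
\[
\|(\LL_\la-\LL)h\|_k\le\epsilon_k(\la)\|h\|_{k+2},\qquad\text{where }\lim_{\la\to0}\epsilon_k(\la)=0 .
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta_{e_\la}$. By the definition of $\mathcal R_0$, $\frac12\le\eta'\le1$ almost everywhere. So the inverse $\alpha$ of $\eta$ is Lipschitz with $\alpha'\ge1$. Both functions tend to the identity as $\la\to0$. By \eqref{radon}, the density of $\Q^+_{e_\la}(\delta_w,\M)$ at $v=w+yn$, $y>0$, is
\[
\frac{\alpha(y)\alpha'(y)}{\pi y^2}\,\mathfrak m\big(\alpha(y)+w\cdot n\big).
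\]
For $\la=0$ this equals $\Lambda(v,w)$, which therefore has integral $\nu(w)$ in $v$. Along the given sequence, the lower limit of the densities is at least $\Lambda(\cdot,w)$ almost everywhere, and the masses $\nu(w_j)$ tend to $\nu(w)$. Scheff\'e's argument gives convergence in $L^1$.

For $\Q^+_{e_\la}(\M,\delta_w)$, write $u=\rho n+qm$ with $q>0$ and $m$ a unit vector orthogonal to $n$. Then
\[
(u\cdot n)_+\dd u\dd n=\rho\dd\rho\;q\dd q\dd m\dd n\qquad(\rho,q>0).
\]
Here $\mathrm dm\dd n$ is a Haar measure on the set of orthonormal pairs, identified with $SO(3)$. It is invariant under exchanging $m$ and $n$, and under rotating the pair by a fixed angle in its own plane. Put $\delta=\rho-\eta(\rho)$, so that $v'=w+qm+\delta n$, and change variables to
\[
\bar q=\sqrt{q^2+\delta^2},\qquad\bar m=\frac{qm+\delta n}{\bar q},\qquad\bar n=\frac{qn-\delta m}{\bar q}.
\]
For fixed $\rho$ we have $q\dd q\dd m\dd n=\bar q\dd\bar q\dd\bar m\dd\bar n$ on $\{\bar q>\delta\}$, and $v'=w+\bar q\bar m$. The density at $v=w+\bar q\bar m$ is therefore
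\[
\frac1{\pi\bar q}\int_0^\infty\!\!\int_{\bar n\perp\bar m}\mathbf 1_{\{\delta<\bar q\}}\,\M(w+\rho n+qm)\,\rho\dd\bar n\dd\rho .
\]
As $\la\to0$ we have $\delta\to0$ and $\rho n+qm\to\rho\bar n+\bar q\bar m$. By Fatou's lemma, the lower limit of the densities along the sequence is at least
\[
\frac1{\pi\bar q}\int_{\bar m^\perp}\M(v+p)\dd p=\Lambda(v,w).
\]
Convergence in $L^1$ follows as before. In both cases \eqref{bil} upgrades it to convergence in $\X_\infty$.

The loss terms of $\LL_\la$ and $\LL$ agree. Hence $\|(\LL_\la-\LL)\delta_w\|_k\to0$ locally uniformly in $w$. This quantity is at most $C\langle w\rangle^{k+1}$ by \eqref{bil}. We may thus take
\[
\epsilon_k(\la)=\sup_w\,\langle w\rangle^{-k-2}\|(\LL_\la-\LL)\delta_w\|_k .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exp}
Assume \eqref{EN}, and let $\varphi,\psi$ be Schwartz functions. There are Schwartz functions $\Q^{[j]}(\varphi,\psi)$, which depend on $e$ only through $\gamma$ and $a_1,\dots,a_j$, such that
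\[
\Q_{e_\la}(\varphi,\psi)=\Q_1(\varphi,\psi)+\sum_{j=1}^N\la^{j\gamma}\Q^{[j]}(\varphi,\psi)+o(\la^{N\gamma})\quad\text{in }\X_\infty .
\]
The function $\Q_1(\varphi,\psi)$ is also a Schwartz function, and
\begin{equation}\label{Q1}
\Q^{[1]}(\M,\M)=a\big(q_\gamma+\kappa_\gamma\nabla\cdot(v\M)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $H_u(v)=\varphi(v)\psi(v-u)$, $\rho=u\cdot n$ and $\delta=\frac12\rho(1-e(\la\rho))$. For fixed $u$ and $n$, the map $v\mapsto v'$ is a translation. Hence
\[
\Q_{e_\la}(\varphi,\psi)(v)=\frac1\pi\iint_{\rho>0}\rho\,\Big(H_u\big(v+(\rho-\delta)n\big)-H_u(v)\Big)\dd n\dd u .
\]
For all $i,k,l$ we have $\sup_{|y|\le|u|}\|\nabla^iH_u(\cdot+y)\|_k\le C\langle u\rangle^{-l}$. Expand in $\delta$ to order $N$ by Taylor's formula. Since $\delta\le C\la^\gamma\rho^{1+\gamma}$, the remainder contributes $O(\la^{(N+1)\gamma})$. For $1\le i\le N$, \eqref{EN} gives
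\[
\delta^i=\sum_{j=i}^Nc_{ij}\la^{j\gamma}\rho^{i+j\gamma}+\la^{N\gamma}\rho^{i+N\gamma}\theta_i(\la\rho),
\]
where $\theta_i$ is bounded and tends to $0$ at $0$. The expansion follows by dominated convergence. Its coefficients are finite combinations of integrals $\iint\rho_+^p\,(n\cdot\nabla)^iH_u(v+\rho n)\dd n\dd u$ and of the loss term. By the bound on $H_u$, these are Schwartz functions.

For $\varphi=\psi=\M$, let $\bar u=u-2\rho n$. Then $\bar u\cdot n=-\rho$ and $H_u(v+\rho n)=\M(v)\M(v-\bar u)$. Changing $(u,n)$ into $(\bar u,-n)$, we get
\[
\Q^{[1]}(\M,\M)=\frac a{2\pi}\nabla\cdot\iint(\bar u\cdot n)_+^{2+\gamma}\,n\,\M(v)\M(v-\bar u)\dd n\dd\bar u .
\]
Since $\int_{\Sp}(\bar u\cdot n)_+^{2+\gamma}n\dd n=\frac{2\pi}{4+\gamma}|\bar u|^{1+\gamma}\bar u$, this is \eqref{Q1}.
\end{proof}

\subsection{The linearized elastic operator}
By Lemma \ref{lem:cont}, $\LL=\K-\nu$, where $\K$ has the kernel $2\Lambda(v,w)-|v-w|\M(v)$. The function $\nu$ is comparable to $\langle v\rangle$ and satisfies $\nu(v)\ge\max(|v|,\nu(0))$. We use the following classical facts in $\mathcal H=L^2(\M^{-1})\subset\X_\infty$; see \cite[Chapter 7]{CIP}. The operator $\K$ is bounded, and $\LL$ is self-adjoint. The operator $\PP$ is the orthogonal projection onto the kernel of $\LL$. On the orthogonal complement, $\LL\le-\mu_*$, where $0<\mu_*\le\nu(0)$.

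The next lemma transfers this decay to measures. Its proof follows the splitting method of \cite{Mo,GMM}.

\begin{lemma}\label{lem:lin}
Let $0<\mu<\mu_*$, and let $k\ge3$ satisfy $\frac5{k+2}<1-\frac\mu{\nu(0)}$. There is $C=C(k,\mu)$ such that, if $h\in C([0,S];\X_{k+1})\cap C^1([0,S];\X_k)$ and $r=\partial_sh-\LL h$, then
\[
\|(I-\PP)h(s)\|_k\le C\ex^{-\mu s}\|h(0)\|_k+C\int_0^s\ex^{-\mu(s-\sigma)}\|r(\sigma)\|_k\dd\sigma,\qquad 0\le s\le S .
\]
\end{lemma}

\begin{proof}
For $\beta=1$ we have $\int_0^1(x^{k/2}+y^{k/2})\dd z=\frac4{k+2}$ in \eqref{shift}. Hence
\[
\|\K\delta_w\|_k\le\tfrac4{k+2}|w|^{k+1}+C\langle w\rangle^k .
\]
This is at most $\frac5{k+2}\nu(w)\langle w\rangle^k$ for $|w|>R_1$, if $R_1$ is large. For $|w|\le R_1$ the kernel of $\K$ is bounded by $C|v-w|^{-1}\ex^{-|v-w|^2/4}$. Let $\K_1$ be the operator obtained by restricting the kernel to the set $\{|w|\le R_1,\ R_2^{-1}\le|v-w|\le R_2\}$, and let $\K_2=\K-\K_1$. Then $\K_1$ is bounded from $\X_0$ to $\mathcal H$. For large $R_2$ and some $\theta<1$,
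\begin{equation}\label{K2}
\|\K_2y\|_k\le\tfrac5{k+2}\|\nu y\|_k\le\theta\,\|(\nu-\mu)y\|_k\qquad(y\in\X_{k+1}).
\end{equation}

Write $(Tp)(s)=\int_0^s\ex^{-\nu(s-\sigma)}p(\sigma)\dd\sigma$. If $y=\ex^{-\nu s}y_0+Tp$, then
\begin{equation}\label{damp}
\ex^{\mu s}\|y(s)\|_k+\int_0^s\ex^{\mu\sigma}\|(\nu-\mu)y\|_k\dd\sigma\le\|y_0\|_k+\int_0^s\ex^{\mu\sigma}\|p\|_k\dd\sigma ,
\end{equation}
because equality holds when $y_0$ and $p$ are nonnegative. By \eqref{K2} and \eqref{damp}, $T\K_2$ is a contraction for an equivalent norm on $L^1(0,S;\X_{k+1})$. The equation $h_1=\ex^{-\nu s}h(0)+T(\K_2h_1+r)$ thus has a solution, and it satisfies
\begin{equation}\label{h1}
\ex^{\mu s}\|h_1(s)\|_k\le\|h(0)\|_k+\int_0^s\ex^{\mu\sigma}\|r\|_k\dd\sigma .
\end{equation}
Define in $\mathcal H$
\[
h_2(s)=\int_0^s\ex^{(s-\sigma)\LL}\K_1h_1(\sigma)\dd\sigma,\qquad\text{so that}\quad h_2=T(\K h_2+\K_1h_1).
\]
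The difference $y=h-h_1-h_2$ satisfies $y=T(\K_2y+\K_1y)$. By \eqref{K2}, \eqref{damp} and Gronwall's lemma, $y=0$. Finally, the spectral gap gives
\[
\|(I-\PP)h_2(s)\|_k\le C\int_0^s\ex^{-\mu_*(s-\sigma)}\|h_1(\sigma)\|_k\dd\sigma .
\]
Since $\mu<\mu_*$, the claim follows from \eqref{h1}.
\end{proof}

\begin{lemma}\label{lem:solve}
If $p$ is a Schwartz function with $\PP p=0$, there is a unique $\phi\in\X_\infty$ with $\LL\phi=-p$ and $\PP\phi=0$. It is a Schwartz function.
\end{lemma}

\begin{proof}
Fix $\mu\in(0,\mu_*)$ and let $k$ be large. Lemma \ref{lem:lin} for a constant curve, with $s\to\infty$, gives
\begin{equation}\label{coer}
\|(I-\PP)h\|_k\le C\|\LL h\|_k\qquad(h\in\X_{k+1}).
\end{equation}
By \eqref{K2}, the series $y_1=\nu^{-1}\sum_{i\ge0}(\K_2\nu^{-1})^ip$ converges in $\X_{k+1}$, and $\LL y_1=-p+\K_1y_1$. In particular $\PP\K_1y_1=0$, so there is $y_2\in\mathcal H$ with $\LL y_2=-\K_1y_1$. Then $\phi=(I-\PP)(y_1+y_2)$ is a solution in $\X_{k+1}$. By \eqref{coer} it is unique. Hence it does not depend on $k$ and lies in $\X_\infty$.

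For regularity, write $h^z=h(\cdot-z)$ and $\mathcal B(f,g)=\Q_1(f,g)+\Q_1(g,f)$. Since $\mathcal B$ commutes with translations,
\[
\LL(h^z-h)=(\LL h)^z-\LL h-\mathcal B(h^z,\M^z-\M).
\]
Suppose that $h$ and $\nabla(\LL h)$ lie in $\X_\infty$. As $z\to0$, the right side is $O(|z|)$ in $\X_\infty$, and so is $\PP(h^z-h)$. By \eqref{coer}, $h^z-h=O(|z|)$ in $\X_\infty$, which means that $\nabla h\in\X_\infty$. We apply this inductively to $h=\partial^\alpha\phi$, for which
\[
\LL\partial^\alpha\phi=-\partial^\alpha p-\sum_{\alpha'<\alpha}\binom\alpha{\alpha'}\mathcal B\big(\partial^{\alpha'}\phi,\partial^{\alpha-\alpha'}\M\big).
\]
The gradient of the right side involves only derivatives of $\phi$ of order at most $|\alpha|$. So all derivatives of $\phi$ lie in $\X_\infty$, and $\phi$ is a Schwartz function by the Sobolev embedding.
\end{proof}

\end{document}
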